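\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\one}{{\bf 1}}
\newcommand{\bbr}{{\mathbb R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title[Wigner matrices with power law entries]{Large deviations for the spectral measure of Wigner matrices with power law entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large deviations of the empirical spectral measure of a Wigner matrix whose entries have finite variance and regularly varying tails of index $\alpha>2$. The speed is shown to be $n\log n$. For $\alpha\ge4$ we prove a full large deviation principle on the extended real line. The rate function balances the number of large entries against the entropy of their positions. We compute it in closed form whenever the perturbation of the semicircle law is stochastically comparable with its reflection. For $2<\alpha<4$ we prove upper and lower bounds whose rate functions differ by a bounded factor and agree at symmetric measures.
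\end{abstract}
\keywords{Wigner matrix, heavy tails, truncation, large deviation, free convolution}
\maketitle

\section{Introduction}\label{sec:intro}

The question addressed here is how unlikely it is for the spectrum of a Wigner matrix with power law entries to be far from the semicircle law. Once the variance is finite, Wigner's theorem does not distinguish a power law from a Gaussian law. Large deviations do distinguish them, because a power law produces very large entries at a small price. However, one entry, no matter how large, moves the distribution function of the eigenvalues by at most $2/n$. Its influence is therefore truncated, and a visible deviation needs many large entries acting together. The problem is to find how many are needed and how they should be arranged.

Let $\xi$ be a real random variable with $E\xi=0$ and $E\xi^2=1$. We assume throughout that, for some $\alpha>2$,
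\begin{equation}\label{tail}
P(\xi>\cdot)\mbox{ and }P(\xi<-\cdot)\mbox{ are regularly varying with index }-\alpha\,.
\end{equation}
Student's laws, suitably scaled, are examples. Let $(X_{ij}:1\le i\le j)$ be i.i.d. copies of $\xi$, and put $X_{ji}:=X_{ij}$. For a real symmetric $k\times k$ matrix $A$, write $\mu_A:=k^{-1}\sum_i\delta_{\lambda_i(A)}$ for the empirical measure of its eigenvalues. Define
\begin{equation}\label{model}
W_n:=n^{-1/2}(X_{ij})_{1\le i,j\le n}\,,\qquad L_n:=\mu_{W_n}\,.
\end{equation}
Then $L_n$ converges to $\sigma_1$, where $\sigma_q$ denotes the centered semicircle law of variance $q$.

A large deviation principle (LDP) for the spectral measure is available for only a few ensembles. Ben Arous and Guionnet \cite{BG} treated Gaussian entries, for which the speed is $n^2$. Bordenave and Caputo \cite{BC} treated tails of the form $\exp(-at^\beta)$ with $0<\beta<2$, for which the speed is $n^{1+\beta/2}$. Augeri \cite{Au} treated supercritical sparse matrices with bounded entries. Bordenave, Guionnet and Male \cite{BGM} obtained an LDP with speed $n$ for power laws of index less than $2$, where the variance is infinite and the limit is not the semicircle law. Overviews can be found in \cite{Gu} and in the introductions of \cite{BGM} and \cite{Han}. Power laws with finite variance fall between \cite{BC} and \cite{BGM}. For them we know of no earlier LDP, nor of a determination of the speed.

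Our starting point is the work of Chakrabarty \cite{Ch} on sums of truncated heavy-tailed vectors. When the contribution of each summand is capped, the decay rate of a large deviation is set by the least number of big summands that can produce it. The remaining summands are controlled by a further truncation and Prokhorov's inequality. Kerriou and M\"orters \cite{KM} call this mechanism the fewest-big-jumps principle. We apply it with the cap supplied by the rank inequality, and with a number of big jumps proportional to $n$. From \cite{BC} we take the idea that $L_n$ is close to the free convolution of $\sigma_1$ with the spectral measure of the matrix of large entries.

The new difficulty is entropy. An entry of order $\sqrt n$ has probability about $n^{-\alpha/2}$, and a typical off-diagonal one can be placed in about $n$ ways. These two factors are of the same logarithmic order, whereas in \cite{BC} the second is negligible. The rate therefore depends on the number of graphs that can carry a given spectrum. We bound this number by means of a subgraph without short cycles. We then show that graphs with many long cycles can be replaced by unions of paths with exactly the same spectrum, using an inverse eigenvalue theorem of Holtz \cite{Ho}. Our estimate shows that the replacement is no more expensive when
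\begin{equation}\label{theta}
\theta:=\frac\alpha2-1
\end{equation}
is at least $1$. This gives two regimes, $\alpha\ge4$ and $2<\alpha<4$. In the first we obtain the full LDP. In the second we obtain the speed, and the exact rate at a large class of measures, but we have not been able to prove the full LDP.

Sections \ref{sec:four} and \ref{sec:two} deal with the two regimes in that order. Section \ref{sec:con} collects the conclusions.

\section{Large deviations: tail index at least four}\label{sec:four}

The condition $\alpha\ge4$ is needed only for Theorem \ref{t1}. Everything else in this section holds for all $\alpha>2$. All matrices are real and symmetric, and $\inf\emptyset=\infty$.

Let $\cP$ be the compact space of probability measures on $[-\infty,\infty]$ with the weak topology. Writing $F_\mu(x):=\mu([-\infty,x])$, we metrize it by
$$
d(\mu,\nu):=\int_\bbr|F_\mu(x)-F_\nu(x)|\frac{dx}{\pi(1+x^2)}\,.
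$$
The rank inequality and the Hoffman--Wielandt inequality (Appendix A of \cite{BS}) give, for $n\times n$ matrices,
\begin{equation}\label{rank}
d(\mu_A,\mu_B)\le\min\left\{n^{-1}\rank(A-B),\ \left(n^{-1}\tr(A-B)^2\right)^{1/2}\right\}.
\end{equation}

Write $\nu\in\cP$ as $q\nu'+p_+\delta_\infty+p_-\delta_{-\infty}$, where $\nu'$ is a probability measure on $\bbr$, and define
$$
\Phi(\nu):=q\,(\nu'\boxplus\sigma_q)+p_+\delta_\infty+p_-\delta_{-\infty}\,.
$$
Here $\boxplus$ is free convolution, and the first term is absent if $q=0$. Thus $\Phi(\nu)=\nu\boxplus\sigma_1$ when $\nu(\bbr)=1$. Lemma \ref{l.free} shows that $\Phi$ is continuous and one-to-one.

For a $k\times k$ matrix $A$, let $\Gamma_A$ be the simple graph on $\{1,\ldots,k\}$ whose edges are the pairs $i\ne j$ with $A_{ij}\ne0$. Let $e$ and $c$ be its numbers of edges and components, and let $\rho:=e-k+c$ be its cycle rank. Let $\ell_+$ and $\ell_-$ be the numbers of positive and negative diagonal entries of $A$, and put $\ell:=\ell_++\ell_-$. The cost of $A$ is
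\begin{equation}\label{cost}
C(A):=\frac\alpha2(e+\ell)-(k-c)=\theta(e+\ell)+\rho+\ell\,.
\end{equation}
Define
$$
J(\nu):=\lim_{\delta\downarrow0}\ \inf\left\{\frac{C(A)}k:k\ge1,\ A\mbox{ is }k\times k,\ d(\mu_A,\nu)<\delta\right\},
$$
and
$$
I(\mu):=\begin{cases}J(\nu),&\mu=\Phi(\nu)\mbox{ for some }\nu\in\cP,\\ \infty,&\mbox{otherwise.}\end{cases}
$$
By construction, $J$ is lower semicontinuous and $J(\mu_A)\le C(A)/k$. Diagonal matrices show that $J\le\alpha/2$. Since $C$ is additive under direct sums, $J$ is convex. Since $\Phi$ is a continuous injection of a compact space, $I$ has compact level sets.

\begin{theorem}\label{t1}
If $\alpha\ge4$, then $L_n$ satisfies the LDP in $\cP$ with speed $n\log n$ and good rate function $I$. That is, for open $\cO\subset\cP$ and closed $\cK\subset\cP$,
\begin{align}
\liminf_{n\to\infty}\frac{\log P(L_n\in\cO)}{n\log n}&\ge-\inf_\cO I\,,\label{lower}\\
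\limsup_{n\to\infty}\frac{\log P(L_n\in\cK)}{n\log n}&\le-\inf_\cK I\,.\label{upper}
\end{align}
\end{theorem}

The second result evaluates $J$. Let $\check\nu$ be the image of $\nu$ under $x\mapsto-x$, and let $\nu\vee\check\nu$ be the smallest measure that dominates both setwise. Put
\begin{align*}
m(\nu)&:=(\nu\vee\check\nu)((0,\infty])\,,\\
D_\nu(t)&:=\nu((t,\infty])-\nu([-\infty,-t))\,,\quad 0\le t<\infty\,,\\
a_\pm(\nu)&:=\sup_{t\ge0}\max\{\pm D_\nu(t),0\}\,.
\end{align*}
Note that $m\le1$, and that $m(\nu)=0$ only for $\nu=\delta_0$.

\begin{theorem}\label{t2}
For all $\alpha>2$ and $\nu\in\cP$,
$$
\theta m(\nu)+\max\{a_+(\nu),a_-(\nu)\}\le J(\nu)\le\theta m(\nu)+a_+(\nu)+a_-(\nu)\,.
$$
In particular, if $D_\nu$ does not change sign, that is, if $\nu$ and $\check\nu$ are stochastically comparable, then
\begin{equation}\label{explicit}
J(\nu)=\theta m(\nu)+\sup_{t\ge0}|D_\nu(t)|\,.
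\end{equation}
\end{theorem}

Some examples clarify these statements. The function $I$ vanishes only at $\sigma_1$. For symmetric $\nu$,
$$
J(\nu)=\frac{\alpha-2}4\left(1-\nu(\{0\})\right).
$$
The upper bound in Theorem \ref{t2} can be strict. The adjacency matrix of a triangle has spectral measure $\nu=\frac13\delta_2+\frac23\delta_{-1}$ and cost $3\theta+1$. Here $m=1$ and $a_\pm=1/3$, so $J(\nu)=\theta+1/3$.

Also, $J(\delta_x)=\alpha/2$ for every $x\ne0$. Mass can thus be sent arbitrarily far at a bounded price, which is why we added the points $\pm\infty$. The probability measures on $\bbr$, with their usual weak topology, form a subspace of $\cP$. On that subspace Theorem \ref{t1} gives \eqref{lower} for open sets and \eqref{upper} for compact sets.

The heuristic behind \eqref{cost} is as follows. Suppose the large entries of $W_n$ form $n/k$ disjoint copies of $A$. Each copy has probability about $n^{-\alpha(e+\ell)/2}$, and contributes about $n^{k-c}$ to the number of possible arrangements. The main point of the proof is that, for $\alpha\ge4$, no other kind of arrangement does better.

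We begin with two lemmas that reduce the problem to the large entries.

\begin{lemma}\label{l.free}
{\rm(a)} The map $\Phi$ is continuous and one-to-one, and
\begin{equation}\label{shift}
F_\nu(x-2)\le F_{\Phi(\nu)}(x)\le F_\nu(x+2)\,,\quad x\in\bbr\,.
\end{equation}
{\rm(b)} Let $Y$ be an $n\times n$ matrix whose entries on and above the diagonal are i.i.d., with a fixed bounded law of mean $0$ and variance $1$. For each $\eta>0$ there is $c_0>0$ such that, for large $n$ and every deterministic $n\times n$ matrix $A$,
$$
P\left(d(\mu_{Y/\sqrt n+A},\Phi(\mu_A))>\eta\right)\le\exp(-c_0n^2)\,.
$$
\end{lemma}

\begin{proof}
Free convolution preserves the stochastic order \cite{BV}, and $\sigma_q$ is supported in $[-2,2]$ for $q\le1$. This gives \eqref{shift}.

Let $g_\nu(z):=\int_\bbr(x-z)^{-1}\nu(dx)$ for $\Im z>0$. The subordination formula $g_{\nu'\boxplus\sigma_q}(z)=g_{\nu'}(z+q\,g_{\nu'\boxplus\sigma_q}(z))$ (see \cite{Bi}) gives
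\begin{equation}\label{sub}
g_{\Phi(\nu)}(z)=g_\nu\left(z+g_{\Phi(\nu)}(z)\right).
\end{equation}
So $\Phi(\nu)$ determines $g_\nu$ on an open set, and hence the restriction of $\nu$ to $\bbr$. It also determines $p_\pm$. Thus $\Phi$ is one-to-one.

We claim that $\mu_n\to\Phi(\nu)$ whenever $\nu_n\to\nu$ and
\begin{gather}
g_{\mu_n}(z)-g_{\Phi(\nu_n)}(z)\to0\quad\mbox{for }\Im z\ge2\,,\label{c1}\\
F_{\nu_n}(x-3)-o(1)\le F_{\mu_n}(x)\le F_{\nu_n}(x+3)+o(1)\quad\mbox{for }x\in\bbr\,.\label{c2}
\end{gather}
Indeed, each $g_{\nu_n}$ is $1/4$-Lipschitz on $\{\Im z\ge2\}$. Hence \eqref{sub} gives, with $w:=z+g_{\Phi(\nu)}(z)$,
$$
|g_{\Phi(\nu_n)}(z)-g_{\Phi(\nu)}(z)|\le\tfrac43|g_{\nu_n}(w)-g_\nu(w)|\to0\,.
$$
By \eqref{c1}, every limit point of $\mu_n$ agrees with $\Phi(\nu)$ on $\bbr$. By \eqref{c2}, it has the same atoms at $\pm\infty$ as $\nu$. The claim follows. Taking $\mu_n=\Phi(\nu_n)$ proves continuity.

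For (b), let $\nu_n:=\mu_{A_n}$ converge along a subsequence, and put $\mu_n:=E\mu_{Y/\sqrt n+A_n}$. Theorem 2.6 of \cite{BC} states that
$$
\sup_{\Im z\ge2}|g_{\mu_n}(z)-g_{\nu_n\boxplus\sigma_1}(z)|\le c_1n^{-1/2}\,,
$$
where $c_1$ depends only on the law of the entries of $Y$. This gives \eqref{c1}. By Wigner's theorem, $Y/\sqrt n$ is the sum of a matrix of norm at most $3$ and a matrix of expected rank $o(n)$. Weyl's inequalities then give \eqref{c2}. From the claim, the continuity of $\Phi$ and the compactness of $\cP$, we get
\begin{equation}\label{mean}
\sup_Ad\left(E\mu_{Y/\sqrt n+A},\Phi(\mu_A)\right)\to0\,.
\end{equation}

It remains to prove concentration, which we do as in \cite{GZ}. If $f$ is convex and $1$-Lipschitz, then $\int f\,d\mu_{Y/\sqrt n+A}$ is a convex function of $(Y_{ij})_{i\le j}$ with Euclidean Lipschitz constant at most $\sqrt2/n$. By Talagrand's inequality for convex functions of bounded independent variables (Section 4.4 of \cite{AGZ}), it differs from its mean by more than $t$ with probability at most $c_2\exp(-c_3t^2n^2)$. The constants do not depend on $A$. A smooth function that is constant near each of $\pm\infty$ is a difference of convex Lipschitz functions, and such functions are dense in $C([-\infty,\infty])$. By compactness, finitely many of them control $d$ to within $\eta/2$. Together with \eqref{mean}, this proves (b).
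\end{proof}

For $\vep>0$, let $B=B_{n,\vep}$ be the matrix with entries
$$
B_{ij}:=n^{-1/2}X_{ij}\one\left(|X_{ij}|>\vep\sqrt n\right).
$$
By \eqref{tail},
\begin{equation}\label{pn}
p_n:=P(|\xi|>\vep\sqrt n)=n^{-\alpha/2+o(1)}\,.
\end{equation}
As in \cite{Ch}, the other entries are handled by Prokhorov's inequality \cite{Pr}. It states that if $Z_i$ are independent, $|Z_i-EZ_i|\le M$, and $\sum Z_i$ has variance at most $V$, then
\begin{equation}\label{prok}
P\left(\sum(Z_i-EZ_i)>\lambda\right)\le\exp\left\{-\frac\lambda{2M}\sinh^{-1}\frac{M\lambda}{2V}\right\},\quad\lambda>0\,.
\end{equation}

\begin{lemma}\label{l.red}
For every $\eta>0$,
$$
\lim_{\vep\downarrow0}\limsup_{n\to\infty}\frac{\log P\left(d(L_n,\Phi(\mu_B))>\eta\right)}{n\log n}=-\infty\,.
$$
\end{lemma}

\begin{proof}
Let $b_K$ and $v_K$ be the mean and standard deviation of $\xi$ given $|\xi|\le K$. Put $\delta:=\eta^2/256$. Choose $K$ so that $v_K>0$, $|1-v_K|\le\eta/8$ and $E[\xi^2\one(|\xi|>K)]\le\delta$. Take $n$ so large that $\vep\sqrt n\ge K$.

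For $i\le j$, set $X'_{ij}:=X_{ij}$ if $|X_{ij}|\le K$. Otherwise let $X'_{ij}$ be a fresh independent sample from the law of $\xi$ given $|\xi|\le K$. The $X'_{ij}$ are then i.i.d. with this law, and they are independent of $B$. Moreover,
$$
|X_{ij}-\sqrt nB_{ij}-X'_{ij}|\le2T_{ij}\,,\qquad T_{ij}:=\min(|X_{ij}|,\vep\sqrt n)\one(|X_{ij}|>K)\,.
$$
Let $Y$ be the symmetric matrix with entries $(X'_{ij}-b_K)/v_K$. A matrix with equal entries has rank at most one, so \eqref{rank} gives
$$
d(L_n,\mu_{Y/\sqrt n+B})\le\Bigl(\frac8{n^2}\sum_{i\le j}T_{ij}^2\Bigr)^{1/2}+\frac1n+\frac\eta8\Bigl(\frac1{n^2}\sum_{i,j}Y_{ij}^2\Bigr)^{1/2}.
$$
For large $n$, outside an event of probability $\exp(-c_0n^2)$ with $c_0>0$, we have both $\sum Y_{ij}^2\le4n^2$ and $d(\mu_{Y/\sqrt n+B},\Phi(\mu_B))\le\eta/4$. The first follows from Hoeffding's inequality, and the second from Lemma \ref{l.free}(b) applied conditionally on $B$. It thus suffices to bound the probability that $\sum_{i\le j}T_{ij}^2>2\delta n^2$.

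The mean of this sum is at most $\delta n^2$. Fix $0<s<\min(2,\alpha-2)$. The variance of the sum is at most
$$
V:=n^2(\vep\sqrt n)^{2-s}E|\xi|^{2+s}\,.
$$
Apply \eqref{prok} with $M=\vep^2n$ and $\lambda=\delta n^2$. Then $M\lambda/(2V)$ is a constant multiple of $n^{s/2}$, and therefore
$$
P\Bigl(\sum_{i\le j}T_{ij}^2>2\delta n^2\Bigr)\le\exp\left\{-\left(\frac{\delta s}{4\vep^2}+o(1)\right)n\log n\right\}.
$$
Now let $\vep\downarrow0$.
\end{proof}

The next two lemmas are deterministic. The first bounds from below the number of big jumps needed for a given spectrum. The second constructs a cheap matrix with that spectrum.

\begin{lemma}\label{l.inertia}
Let $A$ be a $k\times k$ matrix.

{\rm(a)} If $\Gamma_A$ becomes a forest after deleting $u$ vertices and $r$ edges, then $k\,a_\pm(\mu_A)\le u+r+\ell_\pm$.

{\rm(b)} $k\,m(\mu_A)\le e+\ell$.
\end{lemma}

\begin{proof}
Choose a diagonal matrix $S$ with diagonal entries $\pm1$ such that $S_{ii}S_{jj}=-1$ on every edge of the forest. Then $A+SAS$ vanishes on these edges. Consider the vectors that vanish at the $u$ deleted vertices, at one chosen endpoint of each deleted edge, and at each $i$ with $A_{ii}>0$. They form a subspace of codimension at most $u+r+\ell_+$, on which the quadratic form of $A+SAS$ is nonpositive. The matrices $-SAS$ and $-A$ are similar. Hence the Courant--Fischer theorem gives, for $t\ge0$,
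$$
\#\{i:\lambda_i(A)>t\}\le\#\{i:\lambda_i(A)<-t\}+u+r+\ell_+\,.
$$
This bounds $a_+$. The same argument for $-A$ bounds $a_-$.

For (b), we may assume that $\Gamma_A$ is connected, since $m$ is convex. If $\Gamma_A$ is a tree and $\ell=0$, the spectrum is symmetric by (a), so $k\,m(\mu_A)=\rank(A)/2\le e$. In all other cases $e+\ell\ge k\ge k\,m(\mu_A)$.
\end{proof}

We use the following result, which is Corollary 2 of \cite{Ho}. If
\begin{equation}\label{alt}
x_1>-x_2>x_3>\cdots>(-1)^{w-1}x_w>0\,,
\end{equation}
then $x_1,\ldots,x_w$ are the eigenvalues of a $w\times w$ tridiagonal matrix with positive codiagonal entries whose only nonzero diagonal entry is the first. Such a matrix has cost $\theta w+1$, and so does its negative.

\begin{lemma}\label{l.paths}
For every $k\times k$ matrix $A$ there is a matrix $A'$ with the same eigenvalues and multiplicities such that
$$
C(A')=k\left\{\theta m(\mu_A)+a_+(\mu_A)+a_-(\mu_A)\right\}.
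$$
\end{lemma}

\begin{proof}
We build $A'$ as a direct sum. Each zero eigenvalue is given a $1\times1$ zero block, at no cost. Next, remove as many pairs $\{t,-t\}$ with $t>0$ as possible from the spectrum. Each pair is given a $2\times2$ block with zero diagonal, at cost $\theta$. The number of pairs plus the number of remaining eigenvalues is $k\,m(\mu_A)$.

The function $N:=kD_{\mu_A}$ is a right-continuous integer-valued step function that vanishes for large $t$. For $t>0$, the difference $N(t-)-N(t)$ is the multiplicity of $t$ minus that of $-t$. Write
$$
N=\sum_{j=1}^{ka_+}\one(N\ge j)+\sum_{j=1}^{ka_-}\bigl(-\one(N\le-j)\bigr)\,.
$$
For each summand, list its jump points $t>0$ in decreasing order, recording $t$ for a downward jump and $-t$ for an upward jump. A summand takes two values and vanishes for large $t$. Hence its list is nonempty, and either the list or its negative satisfies \eqref{alt}.

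At any given point, all summands that jump do so in the same direction as $N$. The $k(a_++a_-)$ lists therefore partition the remaining eigenvalues. Give a list of length $w$ a tridiagonal block of cost $\theta w+1$, and add up the costs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We first check that $m$ and $a_\pm$ are convex and lower semicontinuous. The quantity $m(\nu)$ is the supremum of
$$
\int_{(0,\infty]}f_1\,d\nu+\int_{(0,\infty]}f_2\,d\check\nu
$$
over continuous $f_1,f_2\ge0$ on $[0,\infty]$ that vanish at $0$ and satisfy $f_1+f_2\le1$. This gives both properties for $m$. Convexity of $a_\pm$ is clear. If $\nu_n\to\nu$, then $D_{\nu_n}\to D_\nu$ outside a countable set, and $D_\nu$ is right-continuous. So $a_\pm$ are lower semicontinuous.

Deleting $\rho$ suitable edges turns $\Gamma_A$ into a forest. Thus \eqref{cost} and Lemma \ref{l.inertia} give
$$
C(A)/k\ge\theta m(\mu_A)+\max\{a_+(\mu_A),a_-(\mu_A)\}\,.
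$$
The lower bound follows by lower semicontinuity.

By Lemma \ref{l.paths}, the upper bound holds for finitely supported measures on $\bbr$ with rational weights. On a fixed finite support, $m$ and $a_\pm$ are continuous in the weights. Since $J$ is lower semicontinuous, the bound holds for arbitrary weights.

For general $\nu$ and an integer $j\ge1$, let $\varphi_j$ be the odd function that maps $x\in(0,\infty]$ to the largest element of $\{0,1/j,2/j,\ldots,j\}$ strictly less than $x$. The image $\nu_j$ of $\nu$ under $\varphi_j$ converges to $\nu$. Merging sets can only decrease $m$, so $m(\nu_j)\le m(\nu)$. Every value of $D_{\nu_j}$ is $0$ or a value of $D_\nu$, so $a_\pm(\nu_j)\le a_\pm(\nu)$. One more use of the lower semicontinuity of $J$ gives the result.
\end{proof}

We next count patterns of large entries. For an integer $h\ge3$, an \emph{$h$-skeleton} of $A$ is a set $H$ of edges of $\Gamma_A$ that contains no cycle of length at most $h$, and is maximal with this property. This is the greedy spanner of \cite{ADD}. Its use below is similar in spirit to the bound on sofic dimension by cost in \cite{DKP}.

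By maximality, the endpoints of each edge outside $H$ are joined by a path in $H$ of length less than $h$. In particular, $H$ has the same components as $\Gamma_A$. Put
$$
C(A,H):=\frac\alpha2(e+\ell)-|H|\,,\qquad r:=e-|H|\,.
$$
Then $C(A,H)$ is additive over components, it equals $C(A)$ when $H$ is a forest, and
\begin{equation}\label{CH}
C(A,H)=\theta k+\theta(|H|-k)+(\theta+1)(r+\ell)\,.
\end{equation}

\begin{lemma}\label{l.girth}
Let $A$ be a $k\times k$ matrix with $\Gamma_A$ connected, and let $H$ be an $h$-skeleton that contains a cycle. Then $|H|\ge k$ and
$$
k\,a_\pm(\mu_A)\le\frac{|H|-k}2+r+\ell_\pm+\frac{3k}{2h}\,.
$$
\end{lemma}

\begin{proof}
Clearly $|H|\ge k>h$. The cycle space of $H$ over the field with two elements has dimension $|H|-k+1$.

Suppose that two distinct cycles share a vertex. Then at some common vertex $i$ they use different pairs of edges. Their restrictions to the edges at $i$ are nonzero and distinct, hence linearly independent. The kernel of this restriction map is the cycle space of the graph with $i$ deleted. So deleting $i$ lowers the dimension by at least $2$.

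After at most $(|H|-k+1)/2$ such deletions, the remaining cycles of $H$ are vertex-disjoint. Each has more than $h$ vertices, so at most $k/h$ further deletions leave a forest. The total number $u$ of deleted vertices satisfies
$$
2u\le|H|-k+1+2k/h\le|H|-k+3k/h\,.
$$
Apply Lemma \ref{l.inertia}(a) with these vertices and the $r$ edges outside $H$.
\end{proof}

The last two lemmas give the probability bounds.

\begin{lemma}\label{l.upper}
Let $\Psi:\cP\to[0,\infty)$ be lower semicontinuous. Suppose that
\begin{equation}\label{key}
k\Psi(\mu_A)\le C(A,H)+3k/h
\end{equation}
for all $k\ge1$ and $h\ge3$, every $k\times k$ matrix $A$ and every $h$-skeleton $H$ of $A$. Then, for closed $\cK\subset\cP$,
$$
\limsup_{n\to\infty}\frac{\log P(L_n\in\cK)}{n\log n}\le-\inf\{\Psi(\nu):\Phi(\nu)\in\cK\}\,.
$$
\end{lemma}

\begin{proof}
Write $\cK^\delta$ for the closed $\delta$-neighborhood of $\cK$. We first show that, for each $\vep>0$ and each nonempty closed $\cK$,
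\begin{equation}\label{upB}
\limsup_{n\to\infty}\frac{\log P(\mu_B\in\cK)}{n\log n}\le-\inf_\cK\Psi\,.
\end{equation}
Fix integers $Q\ge1$, $\Delta\ge2$ and $h\ge3$. Let $N_n$ be the number of nonzero entries of $B$ on or above the diagonal. By \eqref{pn},
\begin{equation}\label{many}
P(N_n\ge Qn)\le\frac{(n^2p_n)^{Qn}}{(Qn)!}=n^{-\theta Qn+o(n)}\,.
\end{equation}

Suppose that $N_n<Qn$ and $\mu_B\in\cK$. At most $2Qn/\Delta$ vertices of $\Gamma_B$ have degree greater than $\Delta$. Let $B'$ be obtained by setting their rows and columns to zero. By \eqref{rank}, $\mu_{B'}\in\cK^{4Q/\Delta}$. Let $\psi$ be the infimum of $\Psi$ over this set.

Choose an $h$-skeleton $H$ of $B'$. Let $R$ be the set of the other edges of $\Gamma_{B'}$, and let $\Lambda$ be the set of nonzero diagonal positions of $B'$. The triple $(H,R,\Lambda)$ has the following properties, the last of which comes from \eqref{key}:
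\begin{enumerate}
\item[(i)] $H$ has maximal degree at most $\Delta$;
\item[(ii)] $R$ is disjoint from $H$, and each pair in $R$ is at distance less than $h$ in $H$;
\item[(iii)] $|H|+|R|+|\Lambda|<Qn$;
\item[(iv)] $\frac\alpha2(|H|+|R|+|\Lambda|)\ge|H|+n(\psi-3/h)$.
\end{enumerate}

We take a union bound over all triples with these properties. The number of choices for $H$ with $|H|=f$ is at most $n^{2f}/f!\le n^f\exp(n)$. Given $H$, properties (i) and (ii) leave at most $n\Delta^h$ candidate pairs for $R$. There are $2^n$ choices for $\Lambda$. So the number of triples with $|H|=f$ is at most $n^f\exp(O(n))$, uniformly in $f$.

By \eqref{pn}, (iii) and (iv), the probability that $B$ is nonzero at all the positions of a given triple is
$$
p_n^{|H|+|R|+|\Lambda|}\le n^{-f-n(\psi-3/h)+o(n)}\,,
$$
uniformly over the triples. Summing over triples and over $f<Qn$, and using \eqref{many}, we see that the left side of \eqref{upB} is at most $-\min\{\theta Q,\psi-3/h\}$. Let $h\to\infty$, then $\Delta\to\infty$, and then $Q\to\infty$. In the second limit $\psi\to\inf_\cK\Psi$, by compactness and lower semicontinuity. This proves \eqref{upB}.

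Finally, for $\eta>0$,
$$
P(L_n\in\cK)\le P\left(\mu_B\in\Phi^{-1}(\cK^\eta)\right)+P\left(d(L_n,\Phi(\mu_B))>\eta\right).
$$
The set $\Phi^{-1}(\cK^\eta)$ is closed. Apply \eqref{upB} to the first term and Lemma \ref{l.red} to the second, and let $\vep\downarrow0$. As $\eta\downarrow0$, the compact sets $\Phi^{-1}(\cK^\eta)$ decrease to $\Phi^{-1}(\cK)$, so the infima of $\Psi$ over them converge to the required value.
\end{proof}

\begin{lemma}\label{l.lower}
The lower bound \eqref{lower} holds for every $\alpha>2$.
\end{lemma}

\begin{proof}
Fix a $k\times k$ matrix $A$ and $\delta>0$. Let $\vep>0$ be smaller than the modulus of every nonzero entry of $A$. We first show that
\begin{equation}\label{lowB}
\liminf_{n\to\infty}\frac{\log P(d(\mu_B,\mu_A)\le\delta)}{n\log n}\ge-\frac{C(A)}k\,.
\end{equation}
Write $n=bk+b'$ with $0\le b'<k$. Let $A_n$ be the direct sum of $b$ copies of $A$ and a $b'\times b'$ zero block. Let $\mathcal M$ be the set of distinct matrices obtained from $A_n$ by relabeling the indices. A relabeling that fixes $A_n$ permutes its $bc+b'$ components, each of which has at most $k$ vertices. Hence
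$$
|\mathcal M|\ge\frac{n!}{(bc+b')!\,(k!)^{bc+b'}}=n^{n(1-c/k)+o(n)}\,.
$$

Choose $0<\tau<\delta/(2\sqrt k)$ so small that the closed intervals of radius $\tau$ around the distinct nonzero values of the entries of $A$ are disjoint from each other and from $[-\vep,\vep]$. For $M\in\mathcal M$, let $E_M$ be the event that $|(W_n)_{ij}-M_{ij}|<\tau$ whenever $M_{ij}\ne0$, and $|(W_n)_{ij}|\le\vep$ whenever $M_{ij}=0$. These events are disjoint. On $E_M$, the matrix $B-M$ has at most $nk$ nonzero entries, so \eqref{rank} gives
$$
d(\mu_B,\mu_A)\le\tau\sqrt k+k/n\le\delta
$$
for large $n$.

By \eqref{tail}, $\xi/\sqrt n$ falls in each of the above intervals, and in its interior, with probability $n^{-\alpha/2+o(1)}$. Also $n^2p_n=o(n)$, because $\alpha>2$. Therefore
$$
P(E_M)\ge n^{-(\alpha/2+o(1))b(e+\ell)}(1-p_n)^{n^2}=n^{-n\alpha(e+\ell)/(2k)+o(n)}\,.
$$
Summing over $M\in\mathcal M$ proves \eqref{lowB}.

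Now let $\Phi(\nu)\in\cO$. Take $\eta>0$ so small that $\cO$ contains the closed ball of radius $2\eta$ around $\Phi(\nu)$. Choose $\delta>0$ such that $d(\Phi(\nu'),\Phi(\nu))\le\eta$ whenever $d(\nu',\nu)\le2\delta$. Choose $A$ with $d(\mu_A,\nu)<\delta$ and $C(A)/k\le J(\nu)+\eta$. Then
$$
P(L_n\in\cO)\ge P\left(d(\mu_B,\mu_A)\le\delta\right)-P\left(d(L_n,\Phi(\mu_B))>\eta\right).
$$
For small $\vep$, the second term is negligible compared with the first, by \eqref{lowB} and Lemma \ref{l.red}. So the left side of \eqref{lower} is at least $-J(\nu)-\eta$. Let $\eta\downarrow0$ and optimize over $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemmas \ref{l.upper} and \ref{l.lower}, it is enough to check \eqref{key} for $\Psi=J$. Since $J$ is convex and $C(A,H)$ is additive over components, we may assume that $\Gamma_A$ is connected.

If $H$ is a tree, then $kJ(\mu_A)\le C(A)=C(A,H)$. Otherwise, Theorem \ref{t2}, the bound $m\le1$ and Lemma \ref{l.girth} give
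$$
kJ(\mu_A)\le\theta k+(|H|-k)+2r+\ell+3k/h\,.
$$
Here $|H|\ge k$, and $\theta\ge1$ because $\alpha\ge4$. By \eqref{CH}, the right side is at most $C(A,H)+3k/h$.
\end{proof}

\section{Large deviations: tail index between two and four}\label{sec:two}

When $2<\alpha<4$ we have $\theta<1$, and the last step above fails. The lower bound is unaffected, and Lemma \ref{l.upper} can still be applied to a smaller function. Put $\kappa:=\min\{1,\alpha-2\}$ and
$$
J_*(\nu):=\theta m(\nu)+\kappa\max\{a_+(\nu),a_-(\nu)\}\,.
$$
Define $I_*$ from $J_*$ in the same way as $I$ was defined from $J$. Theorem \ref{t2} shows that
$$
J_*\le J\le(2/\kappa)J_*\,.
$$

\begin{theorem}\label{t3}
Let $2<\alpha<4$. Then \eqref{lower} holds, and \eqref{upper} holds with $I_*$ in place of $I$. Suppose further that $\nu$ is symmetric, or that $\alpha\ge3$ and $D_\nu$ does not change sign. Then
$$
\lim_{\eta\downarrow0}\lim_{n\to\infty}\frac{\log P(d(L_n,\Phi(\nu))<\eta)}{n\log n}=-\theta m(\nu)-\sup_{t\ge0}|D_\nu(t)|\,,
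$$
where the inner limit may be read either as a limit inferior or as a limit superior.
\end{theorem}

\begin{proof}
The lower bound is Lemma \ref{l.lower}. The function $J_*$ is convex and lower semicontinuous, because $m$ and $a_\pm$ are. For the upper bound it is therefore enough to check \eqref{key} for $\Psi=J_*$ when $\Gamma_A$ is connected.

If $H$ is a tree, then $kJ_*(\mu_A)\le kJ(\mu_A)\le C(A,H)$. Otherwise, use Lemma \ref{l.girth}, the inequalities $\kappa\le2\theta$ and $\kappa\le1$, and \eqref{CH}, to get
$$
kJ_*(\mu_A)\le\theta k+\theta(|H|-k)+r+\ell+\frac{3k}{2h}\le C(A,H)+\frac{3k}h\,.
$$

Under either of the further assumptions, $J_*(\nu)=J(\nu)$ and both are given by \eqref{explicit}. The last assertion follows by applying the two bounds to open and closed balls around $\Phi(\nu)$, since $I_*$ is lower semicontinuous.
\end{proof}

Our final result covers both regimes. It is the spectral counterpart of the count of big jumps in \cite{Ch}. Let $N_n(t)$ be the number of eigenvalues of $W_n$ greater than $t$.

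\begin{theorem}\label{t4}
Let $t>2$ and $0<x<1$. Suppose that $\alpha\ge3$, or that $\alpha>2$ and $x\le1/2$. Then
$$
\lim_{n\to\infty}\frac{\log P(N_n(t)\ge xn)}{n\log n}=-\left(\frac\alpha2-1\right)x-\max\{2x-1,0\}\,.
$$
\end{theorem}

The rate does not depend on $t$, and its slope changes at $x=1/2$. Up to that point, disjoint off-diagonal entries can supply all the outliers. Beyond it, the optimal strategy constructed in Lemma \ref{l.paths} also uses diagonal entries.

\begin{proof}
The event implies that $L_n$ lies in the closed set $\{\mu:\mu([t,\infty])\ge x\}$. If $\Phi(\nu)$ lies in this set, then \eqref{shift} gives $\nu((0,\infty])\ge x$. Hence $m(\nu)\ge x$ and $a_+(\nu)\ge D_\nu(0)\ge2x-1$. Under our assumptions, $J(\nu)\ge J_*(\nu)\ge\theta x+\max\{2x-1,0\}$. The upper bound now follows from Theorems \ref{t1} and \ref{t3}.

For the lower bound, take $x<y<1$ and
$$
\nu:=y\delta_\infty+\min\{y,1-y\}\delta_{-\infty}+\max\{1-2y,0\}\delta_0\,.
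$$
Then $\Phi(\nu)$ lies in the open set $\{\mu:\mu((t,\infty])>x\}$. By \eqref{explicit}, $J(\nu)=\theta y+\max\{2y-1,0\}$. Apply Lemma \ref{l.lower} and let $y\downarrow x$.
\end{proof}

\section{Conclusions}\label{sec:con}

For power law entries with finite variance, a macroscopic deviation of the spectrum is produced by a number of big entries proportional to $n$, and the speed is $n\log n$. As for the truncated sums of \cite{Ch}, the rate depends on how many big jumps occur and not on how big they are. In the matrix problem it also depends on their arrangement. An off-diagonal entry that closes no cycle costs $\alpha/2-1$, while a diagonal entry, or one that closes a short cycle, costs $\alpha/2$. The first kind of entry suffices for symmetric perturbations, and the second kind pays for asymmetry.

When $\alpha\ge4$, patterns made of bounded components are asymptotically optimal, and this gives the full LDP. When $2<\alpha<4$, we have shown that they are optimal for symmetric perturbations and, if $\alpha\ge3$, for all perturbations stochastically comparable with their reflection. Whether patterns with many long cycles can do better at the remaining measures is left open.

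\end{document}
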